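\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large\bf Exact Four-Algebra Form of M3-Brane Action\\[2mm] and Its Allowed Tachyon Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We write the bosonic action of the unstable M3-brane in terms of a single four-bracket, exactly, for every background and every Born--Infeld field. The field strength needs no extra structure, because closed two-forms turn out to be precisely the skew biderivations of the four-algebra. We then determine when the flat-space action can be built from the bracket and the invariant inner product alone. We allow arbitrarily nested brackets, any redefinition of the tachyon, and finitely many auxiliary fields that are homogeneous when the brane is. Such an action exists if and only if the square of the tachyon potential is a polynomial of degree at most two, which excludes every runaway potential. If only the field equations have to agree and tachyon parity is kept, the sole runaway candidate is $1/\cosh$.
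\end{abstract}

\tableofcontents

\section{Introduction}

Filippov's $n$-Lie algebras \cite{Filippov}, realized by Nambu brackets \cite{Nambu}, give a common language for strings and branes. Schild's string action \cite{Schild} contains only a two-bracket and an invariant inner product, and for this reason it can be carried over to matrices \cite{IKKT}. Three-algebras play a similar role for multiple M2-branes \cite{BLG}. The Nambu--Goto action has a bracket form in every dimension \cite{PS}, and supersymmetric versions are known \cite{LP,Kamani}. Recently a wide class of Schild-type actions was shown to be equivalent to the Nambu--Goto action \cite{HKL}.

A worldvolume gauge field is harder to accommodate, since it is not a scalar. Fairlie wrote the Dirac--Born--Infeld (DBI) determinant as a sum of squares \cite{Fairlie1} and turned the squares into Jacobians by representing the gauge field through pairs of scalars \cite{Fairlie2}. We shall see that varying these pairs gives extra solutions. A composite gauge field that preserves the field equations appears in the extended superspace approach \cite{CAIP}. With globally defined scalars, both constructions describe only exact field strengths. Brackets containing a gauge field also occur for D-branes in a large Ramond--Ramond background \cite{HM}.

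An unstable brane carries in addition a tachyon $T$. Its potential $V(T)$ is of runaway type: it is positive and tends to zero as $T\to\pm\infty$ \cite{Sen}. The M-theory example closest to the membrane is the M3-brane \cite{IKK}, whose action was proposed by Kluso\v{n} \cite{Kluson}. Ghadjari and Rezaei \cite{GR} gave an algebraic form of this action. They expanded it to second order in the field strength and evaluated that order on an instanton profile. They found a mixture of four-, three- and two-brackets, and attributed the absence of a pure four-algebra to the instability.

Here we determine what the instability does and does not obstruct. If functions of the fields may multiply the brackets, as in \cite{GR}, there is no obstruction. The whole action is an expression in one four-bracket, to all orders and in every flux sector (section 2). The determinant identity used for this is Fairlie's. The new ingredient is that the four-algebra itself determines the space of field strengths (appendix A).

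An obstruction appears when only the bracket and the inner product may be used, as in Schild's action. Our main result (section 3) is that, in the class of such actions defined there, one equivalent to the M3-brane exists exactly when $V^2$ is a polynomial of degree at most two. We know of no earlier classification of this kind.

\section{Exact algebraic M3-brane action}

Let the worldvolume $\Sigma$ be a connected oriented four-manifold. The background fields $g_{MN}$ and $C_{KMN}$ are invariant under a spacelike Killing vector $k^M$. With hats omitted, the action of \cite{Kluson,GR} is $S=S_{DBI}+S_{WZ}$, where
\be\label{action}
\begin{split}
S_{DBI}&=-\int d^4\xi\,V(T)\,|k|^{1/2}\sqrt{-\det H_{\mu\nu}},\\
S_{WZ}&=-\int V(T)\,dT\wedge\Big(6\,d\omega+\frac1{3!}C_{KMN}DX^K\!\wedge DX^M\!\wedge DX^N+a_M\,dX^M\!\wedge F\Big),
\end{split}
\ee
and
\be
\begin{split}
H_{\mu\nu}&=g_{MN}D_\mu X^MD_\nu X^N+|k|^{-1}\big(\cF_{\mu\nu}+\partial_\mu T\partial_\nu T\big),\\
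DX^M&=\Pi^M{}_N\,dX^N,\qquad \Pi^M{}_N=\delta^M_N-k^Ma_N,\qquad a_M=k_M/|k|^2,\\
\cF&=F+\tfrac12B_{MN}\,dX^M\wedge dX^N,\qquad B=i_kC .
\end{split}
\ee
The Born--Infeld field strength $F$ is closed and locally equals $db$. The factor 6 in the Wess--Zumino (WZ) part reproduces the normalization of the two-form $\omega$ in \cite{Kluson,GR}. All fields are smooth, and we work where $V>0$ and $\det H<0$.

Collect the scalars into $Z^A=(X^M,T)$, extend $B_{MN}$ by zero to $B_{AB}$, and put
\be
\gamma_{AB}\,dZ^AdZ^B=|k|\Big(g_{MN}-\frac{k_Mk_N}{|k|^2}\Big)dX^MdX^N+dT^2,\qquad U=V|k|^{-3/2}.
\ee
If $\gamma_{\mu\nu}$ is the pullback of $\gamma_{AB}$, then $H=(\gamma+\cF)/|k|$, and so
\be\label{dbi}
S_{DBI}=-\int d^4\xi\,U\sqrt{-\det(\gamma_{\mu\nu}+\cF_{\mu\nu})}.
\ee

A volume form $\mu=\rho\,d^4\xi$, with $\rho>0$, makes $\cA=C^\infty(\Sigma)$ a four-algebra with invariant inner product:
\be\label{bracket}
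[f_1,f_2,f_3,f_4]\,\mu=df_1\wedge df_2\wedge df_3\wedge df_4,\qquad \langle f,g\rangle=\int fg\,\mu .
\ee
On a noncompact $\Sigma$, actions are understood through their compactly supported variations.

\subsection{Gauge fields of M3-brane action}

The bracket is a linear map $\Lambda^4\cA\to\cA$, where exterior powers are taken over $\R$. An element of $\Lambda^j\cA$ can therefore fill $j$ of its slots, as the gauge field does in \cite{BLG}. For finite sums $\beta=\sum f_a\wedge g_a\in\Lambda^2\cA$ and $\varpi=\sum u_a\wedge v_a\wedge w_a\in\Lambda^3\cA$ we set
\be\label{fields}
F=\sum df_a\wedge dg_a,\qquad d\omega=\sum du_a\wedge dv_a\wedge dw_a .
\ee
Then
\be\label{dictionary}
[\beta,f,g]\,\mu=F\wedge df\wedge dg,\qquad [\beta,\beta]\,\mu=F\wedge F,\qquad [f,\varpi]\,\mu=df\wedge d\omega .
\ee

Embed $\Sigma$ in a Euclidean space with coordinates $y^i$. Every one-form is a finite sum $\sum f_i\,dy^i$, and the $f_i$ can be chosen with compact support if the form has compact support. Hence every exact $F$ has the form (\ref{fields}). Moreover, the variations $\delta\beta=f\wedge g$ with $f$ of compact support span exactly the compactly supported variations $\delta b$. Varying $\beta$ is therefore equivalent to varying $b$. The same argument applies to $\varpi$ and $\omega$.

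It matters that $\beta$ is varied in the linear space $\Lambda^2\cA$. Suppose instead that one varies a fixed number of pairs $(f_a,g_a)$, the variables of \cite{Fairlie2}. With $J^\mu=\delta S/\delta b_\mu$, one obtains only
\be\label{clebsch}
J^\mu\partial_\mu f_a=J^\mu\partial_\mu g_a=0 .
\ee
Take a flat brane $X^\mu=\xi^\mu$ in flat space, with $V$ even and $T=0$. Let $f_1=\chi(\xi^1,\xi^2)$ and $g_1=\xi^0-\xi^3$, and let all other pairs vanish. Both invariants of $F$ are zero, so $J^\mu\propto(\Delta\chi)\,\partial^\mu g_1$ and (\ref{clebsch}) holds. The equations of $T$ and of the transverse scalars hold by parity, and those of the remaining $X^\mu$ by reparametrization invariance. Yet $J\ne0$ unless $\chi$ is harmonic. These extra solutions are the force-free fields familiar from Euler potentials \cite{GJ}.

To include nonzero flux, call a skew bilinear map $\cA\times\cA\to\cA$ a \emph{skew biderivation} if fixing one argument always gives a derivation of the four-bracket. No locality, continuity or product rule is assumed. Appendix A proves the following.

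\medskip
\noindent\emph{The skew biderivations of $\cA$ are exactly the maps $(f,g)\mapsto F\wedge df\wedge dg/\mu$ with $dF=0$. Those that come from $\Lambda^2\cA$ correspond to exact $F$, and the quotient is $H^2(\Sigma,\R)$.}
\medskip

Thus the Bianchi identity is the Leibniz rule of the four-algebra. We keep the notation $[\beta,f,g]$ for an arbitrary skew biderivation. With $\beta_{ij}=[\beta,f_i,f_j]$, the element $[\beta,\beta]$ is then fixed by
\be
\tfrac12[\beta,\beta]\,[f_1,f_2,f_3,f_4]=\beta_{12}\beta_{34}-\beta_{13}\beta_{24}+\beta_{14}\beta_{23}.
\ee
This agrees with (\ref{dictionary}), by the transformation law of the Pfaffian. Hence (\ref{dictionary}) holds in every flux sector, and the variations within a sector are the $\delta\beta\in\Lambda^2\cA$ described above.

\subsection{DBI part of M3-brane action}

Put $\tilde\cF^{\mu\nu}=\frac12\varepsilon^{\mu\nu\lambda\sigma}\cF_{\lambda\sigma}$. We use the identity \cite{Fairlie1}
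\be\label{det}
\det(\gamma+\cF)=\det\gamma+\tfrac12\gamma_{\mu\lambda}\gamma_{\nu\sigma}\tilde\cF^{\mu\nu}\tilde\cF^{\lambda\sigma}+({\rm Pf}\,\cF)^2 .
\ee
Both sides transform in the same way under a change of basis, so it suffices to check it for diagonal $\gamma$. In that case it is the expansion of the determinant in principal minors of $\cF$: the odd minors vanish and the even ones are squares of Pfaffians.

Now define
\be
\begin{split}
N^{ABCD}&=[Z^A,Z^B,Z^C,Z^D],\\
N^{AB}&=[\beta,Z^A,Z^B]+\tfrac12B_{CD}N^{ABCD},\\
N&=\tfrac12[\beta,\beta]+\tfrac12B_{AB}[\beta,Z^A,Z^B]+\tfrac18B_{AB}B_{CD}N^{ABCD},
\end{split}
\ee
and lower indices with $\gamma_{AB}$. By (\ref{dictionary}), $\rho N^{AB}=\tilde\cF^{\mu\nu}\partial_\mu Z^A\partial_\nu Z^B$ and $\rho N={\rm Pf}\,\cF$. The Cauchy--Binet formula gives $\det\gamma=\rho^2N_{ABCD}N^{ABCD}/4!$. So (\ref{det}) reads $\det(\gamma+\cF)=\rho^2Q$, and
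\be\label{Q}
S_{DBI}=-\int\mu\,U\sqrt{-Q},\qquad Q=\frac1{4!}N_{ABCD}N^{ABCD}+\frac12N_{AB}N^{AB}+N^2 .
\ee
This holds for arbitrary $F$, with no expansion and no self-duality condition.

\subsection{WZ part of M3-brane action}

Let $C^\perp_{KMN}=C_{PQR}\Pi^P{}_K\Pi^Q{}_M\Pi^R{}_N$. Applying (\ref{dictionary}) to the three WZ terms in (\ref{action}) gives
\be\label{wz}
S_{WZ}=-\Big\langle V,\;6[T,\varpi]+\frac1{3!}C^\perp_{KMN}[T,X^K,X^M,X^N]+a_M[T,X^M,\beta]\Big\rangle .
\ee
The projector $\Pi$ has to be kept as a matrix. In \cite{GR} it is replaced by the scalar $1-k^Pk_P/|k|^2$, which vanishes identically.

The lower brackets of \cite{GR} are now easy to explain. In a chart one may choose $\beta=b_\mu\wedge\xi^\mu$ and $\varpi=\frac12\omega_{\mu\nu}\wedge\xi^\mu\wedge\xi^\nu$, so that
\be
[T,X^M,\beta]=[T,X^M,b_\mu,\xi^\mu],\qquad [T,\varpi]=\tfrac12[T,\omega_{\mu\nu},\xi^\mu,\xi^\nu].
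\ee
The three- and two-brackets are four-brackets in which coordinates occupy one or two slots. They come from writing forms in components and are unrelated to the instability.

Finally we remove the square root by treating $\mu$ as an auxiliary field, as in \cite{PS,LP}:
\be\label{total}
S'=\frac1{2\cdot4!}\langle N_{ABCD},N^{ABCD}\rangle+\frac14\langle N_{AB},N^{AB}\rangle+\frac12\langle N,N\rangle-\frac12\langle U,U\rangle+S_{WZ}.
\ee
Since $Q\propto\rho^{-2}$ and $S_{WZ}$ is independent of $\rho$, the equation of $\mu$ is $Q=-U^2$. It has a unique positive solution $\rho$, and substituting it gives back $S$. Together with section 2.1 this shows that \emph{the pure four-bracket action (\ref{total}) is classically equivalent to (\ref{action}), in every background and every flux sector.}

\section{Tachyon potential of algebraic M3-brane action}

The action (\ref{total}) still uses the pointwise product of $\cA$, through the background fields and through $V(T)$. An abstract four-algebra has no such product. To isolate the role of the tachyon, take the flat background $\R^{1,9}\times S^1$ with $C=0$ and with $k$ the unit vector along the circle. The WZ part is then a total derivative, and with $Z^A=(X^0,\dots,X^9,T)$ we have
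\be\label{flat}
\begin{split}
S'={}&\frac1{48}\big\langle[Z_A,Z_B,Z_C,Z_D],[Z^A,Z^B,Z^C,Z^D]\big\rangle+\frac14\big\langle[\beta,Z_A,Z_B],[\beta,Z^A,Z^B]\big\rangle\\
&+\frac18\big\langle[\beta,\beta],[\beta,\beta]\big\rangle-\frac12\langle V(T),V(T)\rangle .
\end{split}
\ee
Only the last term uses the product. We ask whether some other action can avoid it.

Let $V$ be smooth and positive on an open interval. Allow any redefinition $T=\Phi(\tau)$ of that interval with $\phi=d\Phi/d\tau>0$, and any finite number of extra fields $Y^a\in\cA$. A \emph{monomial} is one of $1,X^m,\tau,Y^a$, or an iterated four-bracket of these and $\beta$. A \emph{strict action} is a finite sum
\be\label{strict}
\sum_jc_j\langle u_j,v_j\rangle ,
\ee
with constants $c_j$ and monomials $u_j,v_j$. The $X^m$ may occur only inside brackets, so that translation invariance is manifest. All fields are varied, including $\mu$. We do not assume Lorentz invariance, and the depth of nesting is arbitrary.

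\subsection{Homogeneous sector}

Write $\xi^0=s$ and denote $d/ds$ by a prime. We call a configuration \emph{homogeneous} if
\be\label{hom}
X^0=x(s),\quad X^i=\xi^i\ \ (i=1,2,3),\quad \tau=\tau(s),\quad Y^a=Y^a(s),\quad \mu=ds\,d^3\xi,
\ee
while $\beta$ and the other $X^m$ vanish. The choice $\rho=1$ only fixes the parameter $s$. For the M3-brane the reduced Lagrangian is $-V\sqrt{x'^2-T'^2}$. Its solutions with $x'>|T'|$ are the \emph{rolling solutions}. Their equation and their energy density are
\be\label{roll}
\frac{d^2T}{dx^2}=-\frac{d\ln V}{dT}\Big(1-\Big(\frac{dT}{dx}\Big)^2\Big),\qquad E=\frac{Vx'}{\sqrt{x'^2-T'^2}} .
\ee

Of a strict action for the M3-brane we require only the following.
\begin{itemize}
\item[(a)] Each of its homogeneous solutions is a rolling solution wherever $T$ is defined and $x'>|T'|$.
\item[(b)] Each rolling solution arises locally in this way.
\item[(c)] On these solutions its Noether energy density equals $E$.
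\end{itemize}
These conditions hold if the M3-brane action is recovered by eliminating auxiliary fields that are translation-invariant local functions of the other fields. Note that (b) asks the $Y^a$ to be homogeneous when the brane is.

The key fact is that a strict action has affine field equations on (\ref{hom}). Put $z=(x,\tau,Y^a)$. We claim that each monomial other than $X^1,X^2,X^3$ equals $0$, $1$, or plus or minus a derivative (of order $\geq0$) of a component of $z$. Indeed, suppose this is true for the entries of a bracket. The bracket vanishes if two entries depend only on $s$. So it can be nonzero only if three entries are $X^1,X^2,X^3$, and it is then the derivative of the fourth, up to sign. The claim follows by induction.

By invariance of the inner product, the equations of $X^m,\tau,Y^a$ are linear combinations of monomials other than a bare $X^m$. At $\beta=0$, the equation of $\beta$ is a linear combination of three-forms $du\wedge dv\wedge dw$ with $u,v,w$ monomials. In a nonzero term at most one factor is proportional to $ds$. All these equations are therefore affine in $z$, with constant coefficients.

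There remains the equation of $\mu$. For $\mu=\rho(s)\,ds\,d^3\xi$ the Lagrangian is $\rho L(z,Dz,D^2z,\dots)$, where $D=\rho^{-1}d/ds$ and $L$ is a polynomial of degree at most two. The field equations do not depend on the $\xi^i$. Making the $\xi^i$ periodic therefore shows that the equations of $z$ and $\mu$ follow from this reduced Lagrangian. At $\rho=1$ the equation of $\mu$ has the form
\be
h(z)=0,
\ee
where $h$ is a polynomial of degree at most two in $z$ and its derivatives. Invariance under $\delta z=\epsilon z'$, $\delta\rho=(\epsilon\rho)'$ gives $h'=z'\cdot\delta L/\delta z$. Hence $h$ is constant on solutions of the affine equations. The Noether energy density
\be\label{noether}
-\sum_{n\ge1}\Big(-\frac d{ds}\Big)^{n-1}\frac{\partial L}{\partial x^{(n)}}
\ee
is affine in $z$.

Thus the germs at $s=0$ of homogeneous solutions form a quadric $h=0$ in an affine space $\cS$, and the energy is an affine function on $\cS$. The dimension of $\cS$ may be infinite.

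\subsection{Potentials allowed by the action}

Assume (a)--(c). Consider the affine map
\be
\pi:\cS\to\R^4,\qquad z\mapsto(E,\tau,p,q),
\ee
where $E$ stands for (\ref{noether}), $\tau=\tau(0)$, $p=x'(0)$ and $q=\tau'(0)$. Let $\Omega\subset\R^4$ be the open set on which $\tau$ is in the domain of $\Phi$ and $p>\phi|q|$. Let $\cZ$ be the set of zeros of $h$ that $\pi$ maps into $\Omega$. Replace $\cS$ by the affine hull of $\cZ$, and put $\Gamma=\pi(\cZ)$ and $P=\pi(\cS)$. Then $P$ is the affine hull of $\Gamma$.

By (a) and (c), $\Gamma$ lies in the hypersurface
\be
M:\quad E=\frac{Vp}{\sqrt{p^2-\phi^2q^2}} .
\ee
By (b), above every pair $(E,\tau)$ with $E>V$ there is a point of $\Gamma$ with $p>0$ and
\be\label{q}
q=\frac{pR}{E\phi},\qquad R=\sqrt{E^2-V^2}.
\ee
In particular, $P$ projects onto the $(E,\tau)$ plane.

We use one elementary fact repeatedly. At fixed $\tau$ the polynomial $E^2-V^2$ has simple roots, because $V>0$. So if $A_0(E)+A_1(E)R=0$ on an interval, with $A_0$ and $A_1$ polynomials, then $A_0=A_1=0$. We call this step \emph{separating $R$}. Below, $\ell,\ell_1,\ell_2$ denote affine functions of $(E,\tau)$, and $h_0$ denotes a polynomial in $(E,\tau)$ of degree at most two.

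If $\dim P=2$, then $p$ and $q$ are affine in $(E,\tau)$. Separating $R$ in (\ref{q}) gives $p=0$, which is false. Hence $\dim P\ge3$.

Next we eliminate the auxiliary data. The set $M$ is the graph of a function of $(\tau,p,q)$ that is homogeneous of degree zero in $(p,q)$ and depends on $q$ on every open set. This function is nowhere locally affine, so $M$ contains no open subset of $P$. Let $v$ be a direction in $\cS$ along which $\pi$ is constant. If $\partial_vh\neq0$ at some point of $\cZ$, the implicit function theorem would put an open subset of $P$ inside $\Gamma\subset M$. So the affine function $\partial_vh$ vanishes on $\cZ$, and hence on its affine hull $\cS$. It follows that $h=\bar h\circ\pi$ for a polynomial $\bar h$ of degree at most two on $P$, and
\be
\Gamma=\{\bar h=0\}\cap\Omega,\qquad \bar h\not\equiv0 .
\ee

Suppose that $\dim P=4$. The critical points of $\bar h$ lie in a proper affine subspace, so $\Gamma$ contains a regular point. Near it $\Gamma$ is a hypersurface, and hence an open piece of $M$. Then $\bar h(E,\tau,p,pr)=0$ on an open set of $(E,\tau,p)$, where $r=\pm R/(E\phi)$. Collecting powers of $p$ gives
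\be
h_0=0,\qquad \ell_1+\ell_2r=0,\qquad c_1+c_2r+c_3r^2=0,
\ee
where $h_0$, the $\ell_i$ and the constants $c_i$ are the coefficients of $\bar h$ as a polynomial in $p$ and $q$. Separating $R$ gives $\ell_1=\ell_2=0$. The $c_i$ vanish because $r$ takes infinitely many values. So $\bar h\equiv0$, a contradiction.

Therefore $P$ is a hyperplane $a_1p+a_2q=\ell$ with $(a_1,a_2)\ne0$. Here $\ell\not\equiv0$, since the ratio $q/p$ in (\ref{q}) is not constant.

Suppose that $a_2\neq0$, and scale it to 1. We can write $\bar h=\alpha p^2+\ell_1p+h_0$ with $\alpha$ constant, and (\ref{q}) gives $p\,(a_1E\phi+R)=\ell E\phi$. Multiply $\bar h=0$ by $(a_1E\phi+R)^2$ and separate $R$. The result is
\be\label{case1}
\ell_1\ell=-2a_1h_0,\qquad \alpha\phi^2E^2\ell^2=h_0\,\big(V^2-(1-a_1^2\phi^2)E^2\big).
\ee
If $\alpha=0$, these equations force $\bar h\equiv0$, so $\alpha\neq0$. Fix a value of $\tau$ at which $\ell$ is not the zero polynomial in $E$. The second equation shows that $h_0=cE^2$ with $c\neq0$, and that
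\be
\alpha\phi^2\ell^2=c\,\big(V^2-(1-a_1^2\phi^2)E^2\big).
\ee
The right side has a nonzero constant term and no linear term. Hence $\ell$ is independent of $E$, and $a_1^2\phi^2=1$. In the first equation of (\ref{case1}) the left side then has degree at most one in $E$, while the right side has degree two. This is a contradiction.

We are left with $a_2=0$, and we may take $p=\ell$. Write $\bar h=\alpha q^2+\ell_1q+h_0$, insert (\ref{q}) and separate $R$. This gives $\ell_1=0$ and
\be
\alpha\,\ell^2(E^2-V^2)=-\phi^2E^2h_0 .
\ee
Again $\alpha\neq0$. These are polynomial identities in $E$, so we may set $E=0$. We find $\ell(0,\tau)=0$ for all $\tau$, that is, $\ell=cE$ with a constant $c\neq0$. Therefore
\be
\alpha c^2(E^2-V^2)=-\phi^2\,h_0(E,\tau).
\ee
The coefficient of $E^2$ in $h_0$ is a constant, so $\phi$ is constant and $T$ is affine in $\tau$. Setting $E=0$ once more, we obtain
\be\label{quadratic}
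V(T)^2=v_0+v_1T+v_2T^2 .
\ee

Conversely, if (\ref{quadratic}) holds, then
\be
\langle V,V\rangle=v_0\langle1,1\rangle+v_1\langle1,T\rangle+v_2\langle T,T\rangle .
\ee
So (\ref{flat}) is strict. By section 2 it is equivalent to the M3-brane action, and in particular it satisfies (a)--(c). This proves the main result.

\medskip
\noindent\emph{A strict action satisfying (a)--(c) exists if and only if $V^2$ is a polynomial in $T$ of degree at most two. In that case (\ref{flat}) is such an action, and it reproduces the full M3-brane dynamics in the flat background, including the gauge field.}
\medskip

No runaway potential has the form (\ref{quadratic}). The result applies to any interval of $T$, so $1/\cosh T$ and $e^{-T^2}$ are excluded even in an arbitrarily small neighbourhood of the maximum. Instability alone is allowed, as $V\propto\sqrt{1-m^2T^2}$ shows.

\subsection{Potentials allowed by the field equations}

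One may try to evade this result by giving up (c), so that only the solutions have to agree. Let $V$ be an even runaway potential on $\R$ whose largest value is $V_0=V(0)$, with $V=V_0(1-\frac12m^2T^2+\dots)$ and $m>0$. Let $\Phi$ be odd, normalized by $\phi(0)=1$. Suppose that the strict action preserves tachyon parity, that is, $\tau\to-\tau$ combined with sign changes of some of the $Y^a$. We keep (a). In place of (b), we assume that two complete rolling solutions with different energies $E_1,E_2>V_0$ arise from homogeneous solutions. On each of them $T'\ne0$, and $T$ runs over all of $\R$.

Split $z=(e,o)$ into parity-even and parity-odd fields, so that $x$ belongs to $e$ and $\tau$ to $o$. The affine equations decouple, and $h=h_+(e)+G(o,o)$ with $G$ a symmetric bilinear form. The solutions of the odd equations form a vector space that is closed under differentiation and translation. On this space $G$ is independent of $s$, because $h(e,o)$ and $h(e,0)$ are. Consequently
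\be\label{skew}
G(o_1',o_2)=-G(o_1,o_2').
\ee

Take either of the two solutions, with $T=0$ at $s=0$. Translating $o$ while keeping $e$ fixed gives another solution, because it does not change $h$. Put $\nu=x''/x'$ and $w=d\ln V/dT$. Then (a) and (\ref{roll}) give
\be
T''(t)-T'(t)\,\nu(s)+w(T(t))\big(x'(s)^2-T'(t)^2\big)=0
\ee
for all $(s,t)$ near the diagonal. Differentiating in $s$ yields
\be\label{nu}
T'(t)\,\nu'(s)=2\,w(T(t))\,x'(s)^2\,\nu(s).
\ee
Setting $t=0$ shows that $\nu'=0$ near $s=0$. Since $w(T(t))\ne0$ for small $t\neq0$, we also get $\nu=0$ there. On the diagonal, (\ref{nu}) is a linear differential equation for $\nu$. So $\nu$ vanishes everywhere, and $x'$ is constant.

Next we deform $o$ at fixed $e$. By (\ref{skew}), $G(o,o''')=0$. There is therefore a family $o_\epsilon=o+\epsilon\,o'''+O(\epsilon^2)$ with $G(o_\epsilon,o_\epsilon)=G(o,o)$. To see this, suppose first that $G(o,\delta)\neq0$ for some odd solution $\delta$. Then the implicit function theorem supplies a correction along $\delta$. Otherwise $G(o''',o''')=-G(o,o^{(6)})=0$, and no correction is needed.

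By (a), $\tau'''$ now solves the linearization of the rolling equation for $\tau(s)$. So does $\tau'$, by translation invariance. The function $\tau(s)$ is odd, so both $\tau'$ and $\tau'''$ have zero derivative at $s=0$. Since the linearized equation is of second order and $\tau'(0)\ne0$, the function $\tau'''$ is a constant multiple of $\tau'$. Integrating and using oddness, we find that $(d\tau/dx)^2$ is affine in $\tau^2$. For the two solutions, (\ref{roll}) then gives
\be
\phi^2\,(\lambda_j\tau^2+\sigma_j)=1-V^2/E_j^2,\qquad j=1,2,
\ee
with constants $\lambda_j,\sigma_j$. Eliminating $V$ gives $\phi^{-2}=1+\kappa\tau^2$ for a constant $\kappa$. Solving for $V^2$ and matching its expansion at $T=0$ gives
\be
V^2=V_0^2\Big(1-\frac{m^2\tau^2}{1+\kappa\tau^2}\Big).
\ee
For $\kappa<0$ the range of $T$ is bounded, and for $\kappa=0$ the right side becomes negative. So $\kappa>0$, and the runaway condition forces $\kappa=m^2$. Under the assumptions of this subsection we conclude that
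\be\label{cosh}
V=\frac{V_0}{\cosh mT},\qquad \tau=\frac{\sinh mT}{m}.
\ee
In particular, $T$ itself cannot serve as the algebra element, even if only the solutions have to agree.

The pair (\ref{cosh}) is the one that Kutasov and Niarchos obtained from open string theory \cite{KN}. They required the linear rolling profiles to be exact solutions. Here that linearity is a consequence of the four-bracket.

\section{Summary and conclusion}

The M3-brane action has the exact algebraic form (\ref{total}), which contains a single four-bracket. The Born--Infeld field strength is a skew biderivation of the same algebra, and its flux class is the part that does not come from $\Lambda^2\cA$. This removes the truncation and the instanton assumption of \cite{GR}, and shows that the lower brackets found there are an effect of coordinates.

What the tachyon does obstruct is a strict action, built from the bracket and the inner product alone. Under conditions (a)--(c), such an action exists exactly when $V^2$ is a polynomial of degree at most two. The obstruction uses only that a bracket vanishes when two of its entries depend on time alone. Its proof therefore applies unchanged to a non-BPS D$p$-brane with a $(p+1)$-bracket, for any $p\geq1$.

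Our results are classical and bosonic. Section 3 does not cover auxiliary fields that are inhomogeneous on a homogeneous brane. Also, (\ref{cosh}) is only a necessary condition: we have not decided whether some strict action violating (c) has the full field equations of the $1/\cosh$ model.

\appendix
\section{Derivations of Filippov four-Lie algebra}

A derivation of $\cA$ is a linear map $D:\cA\to\cA$ such that
\be\label{leibniz}
D[f_1,f_2,f_3,f_4]=\sum_{i=1}^4[f_1,\dots,Df_i,\dots,f_4].
\ee
Filippov's identity \cite{Filippov} says that each map $[g_1,g_2,g_3,\cdot\,]$ is a derivation. We first find all derivations. Analogous results are known for Poisson algebras \cite{ALD} and for formal $n$-Lie algebras \cite{CK}, and we give a proof for the smooth case needed here.

Suppose that $f$ vanishes on an open set $W$, and take $g_1,g_2,g_3$ supported in $W$. Then $[f,g_1,g_2,g_3]=0$, and (\ref{leibniz}) gives $[Df,g_1,g_2,g_3]=0$ on $W$. Hence $d(Df)=0$ on $W$. So $K=d\circ D$ does not increase supports. By Peetre's theorem \cite{Peetre}, a linear map of smooth sections with this property is locally a differential operator of finite order.

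Let $u=[g_1,g_2,g_3,\cdot\,]$, now with arbitrary $g_i$. By (\ref{leibniz}), $Du-uD$ is a vector field, so $Ku-\mathcal L_uK$ has order at most two. If $K$ has order $n\geq3$ on some open set, its principal symbol is therefore invariant under every such $u$. Choose coordinates centred at a point, with $\mu=d^4\xi$. Taking the $g_i$ to be $(\xi^a)^2/2$ and two other coordinates gives $u=\pm\xi^a\partial_b$ for any $a\ne b$. These fields generate $\mathfrak{sl}(4)$. There is no nonzero $\mathfrak{sl}(4)$ invariant in $S^n\R^4\otimes(\R^4)^*$ for $n\neq1$, so the symbol vanishes. Thus $K$ has order at most two.

Now use $d\circ K=0$. The second-order symbol obeys $\eta\wedge\sigma(\eta)=0$ for all covectors $\eta$, so $\sigma(\eta)=v(\eta)\,\eta$ for a vector field $v$. In the same way, the first-order symbol of $K-d\circ v$ is $c\,\eta$ for a function $c$. The remainder is multiplication by a one-form $\theta$ with $d(f\theta)=0$ for all $f$, so $\theta=0$. Since $\Sigma$ is connected,
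\be\label{der}
Df=v(f)+cf+\lambda(f),
\ee
where $\lambda$ is a linear functional. Substituting in (\ref{leibniz}) gives
\be
\lambda([f_1,\dots,f_4])=({\rm div}\,v+3c)\,[f_1,\dots,f_4]+\sum_if_i\,[f_1,\dots,c,\dots,f_4],
\ee
with $c$ in the $i$th slot. Adding a constant to $f_1$ shows that $dc=0$. The left side is a constant function, so taking $f_i$ of small support shows that ${\rm div}\,v=-3c$. It follows that $\lambda$ vanishes on all brackets. Conversely, every divergence-free vector field is a derivation.

Now let $\mathcal B$ be a skew biderivation. By (\ref{der}),
\be
\mathcal B(f,g)=v_f(g)+c_f\,g+\lambda_f(g),
\ee
where $v_f,c_f,\lambda_f$ depend linearly on $f$. Suppose that $g$ vanishes on a nonempty open set $W$. Then $\mathcal B(g,f)=-\mathcal B(f,g)$ is constant on $W$ for every $f$. This forces $c_g=0$ and $v_g|_W=0$. Every function is a sum of two such functions $g$, so $c_g=0$ for all $g$.

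Skew symmetry now says that $v_f(g)+v_g(f)$ is constant. For $g$ as above it vanishes on $W$, so by linearity it vanishes for all $f$ and $g$. Hence $v_f(g)$ and $\lambda_f(g)$ are separately skew.

The brackets span the functions $f$ for which $f\mu$ is exact, by the embedding argument of section 2.1. This subspace has codimension $\dim H^4(\Sigma,\R)\le1$ and lies in the kernel of the skew form $\lambda_f(g)$. Therefore $\lambda_f(g)=0$.

So $\mathcal B(f,g)=v_f(g)$ is skew and acts as a vector field in each argument. It is thus a bivector, and there is a unique two-form $F$ with
\be
\mathcal B(f,g)\,\mu=F\wedge df\wedge dg,\qquad i_{v_f}\mu=-F\wedge df .
\ee
The condition ${\rm div}\,v_f=0$ reads $dF\wedge df=0$, and it holds for all $f$ exactly when $dF=0$. The same equivalence shows that every closed $F$ defines a skew biderivation. By (\ref{fields}), the elements of $\Lambda^2\cA$ give precisely the exact forms. This proves the statement of section 2.1.

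\end{document}
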